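# Exponential Magnetoresistance in the Intermediate Valence Model for Tl₂Mn₂O₇

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intermediate valence model of Ventura and Alascio accounts qualitatively for the colossal magnetoresistance of Tl₂Mn₂O₇, but it has been treated only with uncontrolled approximations. We analyze it rigorously on the three-dimensional cubic lattice, in thermal equilibrium, when the carrier density $x$ of the saturated ferromagnet is small. The ionic spins may be of Ising type, as in the original model, or of classical Heisenberg type. The action of the electrons on the spins is kept in full. Let $\delta$ be the height of the Mn level above the bottom of the conduction band, $V$ the hybridization and $m$ the reduced magnetization. At stoichiometric filling and for $x\delta\ll T\ll\delta/\ln(1/x)$, we prove that the carrier density and the low-frequency optical weight behave as $\exp\{-[E_g(m)+o(\delta)]/2T\}$, where $2E_g(m)=\sqrt{\delta^2+2V^2(1-m)}-\delta$. The same law holds for the sub-gap Kubo conductivity with any relaxation time that is not exponentially large or small. The magnetoresistance ratio then reaches $\exp(c/x)$ with $c>0$. We also determine the doping at which this effect is cut off.

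## I. INTRODUCTION

In the perovskite manganites, colossal magnetoresistance (CMR) is usually traced to double exchange in a heavily doped Mn band. The pyrochlore Tl₂Mn₂O₇ shows a comparable effect with only 0.001–0.005 carriers per formula unit, and its ferromagnetism is attributed to superexchange [1,2]. Hall measurements show that the carrier density itself grows with the magnetization [3], and so does the low-frequency optical weight [4]. Substitution of Sc for Tl makes the paramagnetic resistivity activated and increases the magnetoresistance [5].

Ventura and Alascio [6] described the compound as a lattice of intermediate valence (IV) Mn ions hybridized with a Tl band. They combined the coherent potential approximation, a Weiss field and the Boltzmann equation. With the Fermi level just above a hybridization gap, they reproduced the shape of the measured curves. They saw indications of a larger effect with the Fermi level inside the gap, but judged their treatment unreliable there. They also left open the derivation of the magnetization from the free energy and the effect of spin-flip scattering. Foglio and Barberis [7] later studied the stoichiometric case with the Kubo formula, using approximate Green's functions built from the atomic limit and again a Weiss field.

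Majumdar and Littlewood [8] considered a dilute electron gas coupled to ferromagnetic fluctuations. In the Born approximation they found $\Delta\rho/\rho\simeq Cm^2$, with $C$ proportional to the power $-2/3$ of the carrier density. At still lower density they obtained activated transport from a variational treatment of spin polarons. Two other mechanisms are familiar from magnetic semiconductors: a shift of the band edge with the magnetization [9], which Ref. [3] proposes for Tl₂Mn₂O₇, and localization by spin disorder [10]. To our knowledge, none of these approaches has given a proof of CMR for a three-dimensional model in equilibrium.

Here we give such a proof for the IV model, with the exact exponent, in the regime where the Fermi level lies in the gap. The gap we find is the one obtained by averaging the hybridization over spin directions, so the mechanism is a band-edge shift. There are three obstacles to showing that this gap controls transport:

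- Rare aligned regions put states inside the gap.
- The electrons might make such regions more probable.
- The states above the gap must be shown to carry current.

For the first we adapt the standard Lifshitz-tail argument [11], which Klopp applied to weak independent disorder [12]. The main new ingredient concerns the second. It is a bound, valid for every spin configuration, on the torque that the electrons exert on one spin. The third is handled with wave packets.

Section II defines the model and derives these estimates. Section III proves the magnetoresistance law and discusses it. Section IV gives a summary and the limitations.

## II. MODEL AND ANALYTICAL METHOD

We use a periodic simple cubic lattice with $N=L^3$ sites, and set $\hbar$, $k_B$ and the lattice constant to one. Site $j$ carries a unit vector $\mathbf s_j$, a local orbital $d_j$ with spin along $\mathbf s_j$, and a conduction spinor $c_j$. The Hamiltonian is

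$$
\hat H=\sum_{k\sigma}\epsilon_k c^\dagger_{k\sigma}c_{k\sigma}+\delta\sum_j d_j^\dagger d_j+V\sum_j\big(d_j^\dagger z_j^\dagger c_j+{\rm H.c.}\big)-J\sum_{\langle ij\rangle}\mathbf s_i\cdot\mathbf s_j-\mu_0B\sum_j s_j^z . \tag{1}
$$

Here $\epsilon_k=2t\sum_{\alpha=1}^3(1-\cos k_\alpha)$, $\delta>0$ and $V>0$. The unit spinor $z_j$ satisfies $z_jz_j^\dagger=(1+\mathbf s_j\cdot\boldsymbol\sigma)/2$. We treat two cases together.

In the *anisotropic* case $\mathbf s_j=\pm\mathbf e_z$. The two directions and the two occupations of $d_j$ are the four ionic states of Ref. [6], in whose notation $\delta=\Delta+W$ and $t=W/6$. The directions are conserved, so it is exact to treat them as classical variables. We have replaced the Weiss field by a superexchange $J\ge0$ and given both valences the same moment. As in Ref. [6], the field acts only on the ions.

In the *isotropic* case $\mathbf s_j$ ranges over the unit sphere, and conduction electrons can flip their spin.

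For given spins, the one-electron Hamiltonian is the $3N\times3N$ matrix

$$
H=\begin{pmatrix}h&VZ\\ VZ^\dagger&\delta\end{pmatrix}.
$$

The block $h$ has eigenvalues $\epsilon_k$ for both spin directions, and $Z$ maps the orbital $|d_j\rangle$ to the conduction state $|j,z_j\rangle$. Thus $Z^\dagger Z=1$, and $P=ZZ^\dagger$ projects on the local spin direction at each site.

Put $\beta=1/T$, $K=\beta J$ and $b=\beta\mu_0B\ge0$. At chemical potential $\mu$ the exact weight of a spin configuration is

$$
\exp\Big(K\sum_{\langle ij\rangle}\mathbf s_i\cdot\mathbf s_j+b\sum_js_j^z-\beta\Phi\Big),\qquad \Phi=-T\,{\rm Tr}\ln\big(1+e^{-\beta(H-\mu)}\big). \tag{2}
$$

Averages $\langle\cdot\rangle$ and probabilities refer to this weight.

Let $\psi(b)$ be the infinite-volume logarithm of the partition function per site of the *bare* spin model, that is, of (2) without $\Phi$. We assume that $m=\psi'(b)$ exists. By the Lee–Yang theorem [13], this excludes only $B=0$ in a spontaneously magnetized phase. We have $0\le m<1$, since the conditional distribution of each spin has a density bounded below.

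Order the eigenvalues of $H$ as $E_1\le\dots\le E_{3N}$. The min–max principle, applied to the $d$ subspace, gives $E_N\le\delta$. With $f$ the Fermi function and $f_a=f(E_a)$, define the electron and hole densities

$$
n_e=\frac1N\Big\langle\sum_{a>N}f_a\Big\rangle,\qquad n_h=\frac1N\Big\langle\sum_{a\le N}(1-f_a)\Big\rangle .
$$

The filling is $1+y$, where $y=n_e-n_h$. The stoichiometric compound has $y=0$.

Eliminating the $d$ block and using Sylvester's law of inertia gives, for $E\ne\delta$,

$$
\#\{a:E_a<E\}={\rm neg}\big(h+u(E)P-E\big)+N\theta(E-\delta),\qquad u(E)=\frac{V^2}{E-\delta}. \tag{3}
$$

Here neg counts negative eigenvalues and $\theta$ is the step function.

Let $\bar P=(1+m\sigma_z)/2$, whose smaller eigenvalue is $p=(1-m)/2$. Let $E_c>\delta$ solve $E=p\,u(E)$. Then

$$
E_g(m)\equiv E_c-\delta=\tfrac12\Big[\sqrt{\delta^2+2V^2(1-m)}-\delta\Big]. \tag{4}
$$

We next define the transport quantities. The velocity $v=2t\sin k_1$ acts on the conduction block only, because the hybridization is local. Fix $0<\Omega<E_g$. Write $\omega_{ab}=E_a-E_b$ and $g_{ab}=(f_b-f_a)/\omega_{ab}$, with $g_{ab}=-f'(E_a)$ if $\omega_{ab}=0$. Set

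$$
D=\frac1N\Big\langle\sum_{|\omega_{ab}|\le\Omega}|v_{ab}|^2g_{ab}\Big\rangle,\qquad
\sigma=\frac{e^2}N\Big\langle\sum_{|\omega_{ab}|\le\Omega}|v_{ab}|^2g_{ab}\frac{\tau}{1+\tau^2\omega_{ab}^2}\Big\rangle . \tag{5}
$$

The quantity $\pi e^2D$ is the Kubo optical weight in $|\omega|\le\Omega$, and it contains no phenomenological parameter. The quantity $\sigma$ is the static Kubo conductivity with relaxation time $\tau$ [14]. As in Boltzmann theory, it omits the Lorentzian tail of the absorption at higher frequencies.

The small parameter is

$$
x=\frac1{6\pi^2}\Big(\frac\delta t\Big)^{3/2}.
$$

To leading order this is the electron density of the saturated stoichiometric ferromagnet at $T=0$. There the minority band is unhybridized and is filled up to $\delta-O(V^2/t)$.

We fix $V/\delta$, $K$, $b$, $\Omega/\delta$ and a number $\kappa\ge0$. We consider dopings $0\le y\le\kappa x$ and the window

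$$
x\le\frac1A,\qquad Ax\le\frac T\delta\le\frac1{A\ln(1/x)}, \tag{6}
$$

where $A$ is a large constant.

In all proofs we set $\delta=1$ and $t=\lambda^2$, so that $x=1/(6\pi^2\lambda^3)$. Increasing $A$ makes $\lambda$, $\beta/\ln\lambda$ and $\lambda^3/\beta$ as large as we wish. The size $L$ is always taken large last. Positive constants $c$ and $C$ are independent of $\lambda$, $\beta$, $\mu$, $y$, $L$ and the spins.

Choose $\mu_+\ge E_c+2$ so large that $[E-u(E)]^{3/2}>2(\kappa+1)$ at $E=\mu_+-1$. In the four lemmas below, $\mu$ is any point of the interval

$$
I=[\,1+E_g/4,\ \mu_+\,].
$$

We put $w=V+1$. The hybridization term has norm $V$, so

$$
H+w\ \ge\ (h\oplus0)+1 . \tag{7}
$$

We first bound the action of the electrons on the spins.

**Lemma 1.** *Changing one spin, with all others held fixed in any configuration, changes $\Phi$ by at most $C\lambda^{-3}$.*

*Proof.* The function $\Phi$ is defined for arbitrary directions. In both cases we may therefore rotate $\mathbf s_j$ along a great circle through an angle $\vartheta\le\pi$. Along this path $dz_j/d\vartheta=z_\perp/2$, where $z_\perp$ is a unit spinor orthogonal to $z_j$. Hence

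$$
\frac{d\Phi}{d\vartheta}=V\,{\rm Re}\,\langle d_j|f(H)|j,z_\perp\rangle .
$$

Now $(H-1)|d_j\rangle=V|j,z_j\rangle$ and $\langle d_j|j,z_\perp\rangle=0$. It follows that

$$
\frac{d\Phi}{d\vartheta}=V^2\,{\rm Re}\,\langle j,z_j|F(H)|j,z_\perp\rangle,\qquad F(E)=\frac{f(E)-f(1)}{E-1}. \tag{8}
$$

The function $F$ is bounded uniformly in $\beta$. To see this, let $a_0=E_g/8$, so that $\mu\ge1+2a_0$. If $|E-1|\ge a_0$, then $|F|\le1/a_0$. Otherwise the mean value theorem gives $|F|\le\beta e^{-\beta a_0}\le1/a_0$.

For $E\ge\mu_++1$ we also have $f(E)\le e^{-(E-\mu_+)}$. Consequently

$$
F(E)=-\frac{f(1)}{E+w}+F_2(E),\qquad |F_2(E)|\le\frac C{(E+w)^2}\quad(E\ge-V). \tag{9}
$$

For a conduction vector $\phi$, block inversion gives

$$
(H+w)^{-1}(\phi,0)=\Big(G\phi,\,-\frac{VZ^\dagger G\phi}{1+w}\Big),\qquad G=(h+w-u_0P)^{-1},\quad u_0=\frac{V^2}{1+w}.
$$

By (7), $\|G\|\le1$. With $G_0=(h+w)^{-1}$ we have $G=G_0+u_0GPG_0$, and so $\|G\phi\|\le(1+u_0)\|G_0\phi\|$.

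Since $\epsilon_k\ge4\lambda^2k^2/\pi^2$, every unit spinor $z$ satisfies

$$
\|G_0|j,z\rangle\|^2=\frac1N\sum_k\frac1{(\epsilon_k+w)^2}\le C\lambda^{-3}. \tag{10}
$$

Thus $\|(H+w)^{-1}|j,z\rangle\|\le C\lambda^{-3/2}$, and $F_2$ contributes at most $C\lambda^{-3}$ to (8).

For the first term of (9), note that $G_0$ does not depend on spin, so $\langle j,z_j|G_0|j,z_\perp\rangle=0$. Therefore

$$
|\langle j,z_j|G|j,z_\perp\rangle|\le u_0\,\|G|j,z_j\rangle\|\,\|G_0|j,z_\perp\rangle\|\le C\lambda^{-3}.
$$

Integrating (8) over $\vartheta$ completes the proof. ∎

Given $0<\eta<1$, divide the lattice into boxes $Q$ with sides between $\eta\lambda/2$ and $\eta\lambda$. Let $\bar{\mathbf s}_Q$ be the mean spin in $Q$. Call $Q$ *good* if $|\bar{\mathbf s}_Q-m\mathbf e_z|\le\eta$, and *bad* otherwise.

**Lemma 2.** *For each $\eta$ there is $c>0$ such that, for $A$ large, every box is bad with probability at most $6e^{-c\lambda^3}$.*

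*Proof.* Condition on the spins outside $Q$. We compare the conditional distribution with that of the bare spin model on $Q$ with free boundaries. By Lemma 1 and a count of the boundary bonds, the ratio of the two is at most $e^{r|Q|}$, where

$$
r=C\beta\lambda^{-3}+C/(\eta\lambda).
$$

This number tends to zero as $A\to\infty$.

In a bad box, $\mathbf e\cdot(\bar{\mathbf s}_Q-m\mathbf e_z)\ge\eta/2$ for one of the six axis directions $\mathbf e$. Let $\psi_Q(\mathbf b)$ be the bare logarithmic partition function per site of $Q$ in a vector field $\mathbf b$. For $\zeta>0$, the exponential Chebyshev inequality bounds the bare probability of each of these six events by

$$
\exp\Big\{|Q|\Big[\psi_Q(b\mathbf e_z+\zeta\mathbf e)-\psi_Q(b\mathbf e_z)-\zeta m\,\mathbf e\cdot\mathbf e_z-\zeta\eta/2\Big]\Big\}.
$$

As the box grows, $\psi_Q(\mathbf b)$ tends to $\psi(b_z)$ in the anisotropic case and to $\psi(|\mathbf b|)$ in the isotropic case. Both limits are differentiable at $b\mathbf e_z$, with gradient $m\mathbf e_z$. We can therefore fix $\zeta$ so that the limiting bracket is at most $-\zeta\eta/4$.

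For $A$ large, the actual bracket is at most $-\zeta\eta/8$, and $r\le\zeta\eta/16$. Since $|Q|\ge(\eta\lambda/2)^3$, the claim follows. ∎

We now show that in a good box an electron of low energy sees only $\bar P$. Define $h_Q$ by

$$
(\phi,h_Q\phi)=\lambda^2\sum_{\langle ij\rangle\subset Q}|\phi_i-\phi_j|^2,
$$

so that $h\ge\bigoplus_Qh_Q$. Let $\|\phi\|_Q^2=(\phi,(h_Q+1)\phi)_Q$, where the subscript restricts the scalar product to $Q$.

The kernel of $h_Q$ consists of the constant spinors. If $\ell$ is the longest side of $Q$, the next eigenvalue is $2\lambda^2(1-\cos(\pi/\ell))\ge4/\eta^2$. Write $\phi=\phi_0+\phi_1$, with $\phi_0$ the mean of $\phi$ over $Q$. Then $\|\phi_1\|\le(\eta/2)\|\phi\|_Q$.

For $X=P-\bar P$, which has norm at most one, decompose

$$
(\xi,X\phi)_Q=(\xi_0,X\phi_0)_Q+(\xi_1,X\phi)_Q+(\xi_0,X\phi_1)_Q .
$$

The first term involves only $(\bar{\mathbf s}_Q-m\mathbf e_z)\cdot\boldsymbol\sigma/2$. In a good box each term is therefore at most $(\eta/2)\|\xi\|_Q\|\phi\|_Q$ in modulus, and

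$$
|(\xi,(P-\bar P)\phi)_Q|\le2\eta\,\|\xi\|_Q\|\phi\|_Q . \tag{11}
$$

This bounds the number of states in the gap. Let $\nu(E)=N^{-1}\langle\#\{a>N:E_a<E\}\rangle$.

**Lemma 3.** *For each $E\in(1,E_c)$ there is $c>0$ such that $\nu(E)\le12e^{-c\lambda^3}$ for $A$ large.*

*Proof.* Here $u=u(E)>0$ and $up-E>0$. Choose $\eta$ with $2\eta u<\min(1,up-E)$. By (11) and $\bar P\ge p$, a good box satisfies

$$
h_Q+uP-E\ \ge\ h_Q+(up-E)-2\eta u\,(h_Q+1)\ >\ 0 .
$$

A bad box contributes at most $2|Q|$ negative eigenvalues. The result follows from (3), the inequality $h\ge\bigoplus_Q h_Q$ and Lemma 2. ∎

The last estimate shows that the states just above $E_c$ carry current.

**Lemma 4.** *Let $0<\gamma<1$ and $E=\max(E_c,\mu)+\gamma$. Let $\Pi$ be the spectral projector of $H$ on $[E-\gamma,E+\gamma]$. There is $c>0$, depending on $\gamma$, such that for $A$ large*

$$
N^{-1}\langle{\rm Tr}\,\Pi v\Pi v\rangle\ge c\lambda^{-1},\qquad N^{-1}\langle{\rm Tr}\,\Pi\rangle\ge c\lambda^{-5}. \tag{12}
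$$

*Proof.* Put $u=u(E)$ and $q^2=E-up$, with $q>0$. The function $E-pu(E)$ vanishes at $E_c$ and has slope at least one, so $\gamma\le q^2\le\mu_++1$.

Take a fixed nonzero smooth function $\chi$ supported in the unit cube, and a number $R\ge1$. Define the normalized spin-down packet

$$
\phi_j\propto\chi\Big(\frac{j-j_0}{R\lambda}\Big)e^{iqj_1/\lambda}\,|\!\downarrow\rangle .
$$

Let $\varrho=R^{-1}+\lambda^{-1}+\eta$. In this proof $C$ is also independent of $R$, $\eta$ and $\gamma$. Taylor expansion of the finite differences gives

$$
\|(h-q^2)\phi\|\le C\varrho,\qquad\|(v-2q\lambda)\phi\|\le C\lambda\varrho .
$$

Set $\Psi=(\phi,\,VZ^\dagger\phi/(E-1))$, so that $\|\Psi\|\le C$. Since $\bar P\phi=p\phi$,

$$
(H-E)\Psi=\big((h-q^2)\phi+u(P-\bar P)\phi,\ 0\big).
$$

Suppose that all boxes meeting the support of $\phi$ are good. Sum (11) over these boxes, and use the Cauchy–Schwarz inequality and (7). For every vector $\Xi$ this gives

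$$
|(\Xi,(H-E)\Psi)|\le C\varrho\,\|(H+w)^{1/2}\Xi\| .
$$

Equivalently, $\|(H+w)^{-1/2}(H-E)\Psi\|\le C\varrho$.

An eigenvalue $E'$ with $|E'-E|>\gamma$ satisfies $E'+w\le(C/\gamma)|E'-E|$. Hence $\Psi'=(1-\Pi)\Psi$ obeys

$$
\|(H+w)^{1/2}\Psi'\|\le C\varrho/\gamma .
$$

The inequality $\sin^2k_1\le2(1-\cos k_1)$ and (7) give $v^2\le4\lambda^2(H+w)$. Therefore $\|v\Psi'\|\le C\lambda\varrho/\gamma$, and

$$
(\Psi,\Pi v\Pi\Psi)\ \ge\ (\phi,v\phi)-2\|\Psi\|\,\|v\Psi'\|\ \ge\ \lambda\,(2q-C\varrho/\gamma). \tag{13}
$$

Fix $R$ large and $\eta$ small, so that the right side is at least $\lambda\sqrt\gamma$ for large $\lambda$.

The lattice holds at least $N/[2(R\lambda)^3]$ packets with disjoint supports, and their vectors $\Psi$ are orthogonal. Each packet meets at most $C(R/\eta)^3$ boxes. By Lemma 2, all of these boxes are good with probability at least $1/2$.

The trace of $(\Pi v\Pi)^2$ is at least the sum of the squared diagonal elements of $\Pi v\Pi$ in any orthonormal family. This gives the first bound in (12). The second follows from $\|v\|^2\le4\lambda^4$. ∎

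## III. RESULTS AND DISCUSSION

We state the result in the original units.

**Theorem.** *Fix the parameters listed before (6), in either the anisotropic or the isotropic case, and let $\varepsilon>0$. There is a constant $A$ with the following property. Suppose that (6) holds, that $0\le y\le\kappa x$ and that $L$ is large enough. Put*

$$
Y=y+e^{-E_g(m)/2T}.
$$

*Then the equilibrium state with filling $1+y$ has $|\langle s_j^z\rangle-m|\le\varepsilon$, and*

$$
\Big|\ln\frac{n_e}Y\Big|\le\frac{\varepsilon\delta}T,\qquad
\Big|\ln\frac{D}{\delta Y}\Big|\le\frac{\varepsilon\delta}T,\qquad
\Big|\ln\frac{\sigma}{e^2Y}\Big|\le\frac{\varepsilon\delta}T+|\ln\tau\delta| . \tag{14}
$$

*The last bound holds for every $\tau>0$.*

*Proof.* Set $\delta=1$. Choose $\gamma>0$ smaller than each of $1$, $\varepsilon/11$, $E_g/12$, $\Omega/2$ and $E_g-\Omega$. For $\mu\in I$ put

$$
\alpha_h=\mu-1,\qquad\alpha_e=\max(E_c-\mu,0)\le E_g .
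$$

For $A$ large, any fixed power of $\lambda$ or $\beta$ is smaller than $e^{\gamma\beta}$. Also, Lemma 3 and the largeness of $\lambda^3/\beta$ give

$$
\nu\equiv\nu(E_c-\gamma)\le e^{-\beta E_g}.
$$

*Holes.* Since $E_N\le1$, we have $n_h\le e^{-\beta\alpha_h}$. Apply (3) at $E=1-\gamma$, where $u=-V^2/\gamma$. The number of eigenvalues below this energy is at most $2\,\#\{k:\epsilon_k<1+V^2/\gamma\}$, which is at most $N/2$ for large $\lambda$. At least $N/2$ of the lowest $N$ eigenvalues therefore lie in $[1-\gamma,1]$. This gives $n_h\ge\frac14e^{-\beta(\alpha_h+\gamma)}$.

*Electrons.* Splitting the spectrum at $E_c-\gamma$ gives $n_e\le\nu+2e^{-\beta(\alpha_e-\gamma)}$. The states selected by $\Pi$ in Lemma 4 have indices $a>N$ and energies in $[\mu,\mu+\alpha_e+2\gamma]$. Hence $n_e\ge c\lambda^{-5}e^{-\beta(\alpha_e+2\gamma)}$. Together with the bounds on holes, we have shown that

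$$
|\ln n_h+\beta\alpha_h|\le3\gamma\beta,\qquad|\ln n_e+\beta\alpha_e|\le3\gamma\beta . \tag{15}
$$

*Optical weight.* The factor $g_{ab}$ is the mean of $-f'=\beta f(1-f)$ between $E_a$ and $E_b$. Keep in (5) only the pairs selected by $\Pi$, which is allowed because $2\gamma<\Omega$. Using $-f'(E)\ge(\beta/4)e^{-\beta|E-\mu|}$ and (12), we obtain

$$
D\ge e^{-\beta(\alpha_e+3\gamma)}. \tag{16}
$$

For an upper bound we separate three kinds of pairs.

- If $a,b>N$, then $g_{ab}\le\beta(f_a+f_b)$.
- If $a,b\le N$, then $g_{ab}\le\beta[(1-f_a)+(1-f_b)]$.
- In a mixed pair $g_{ab}\le\beta$. The upper state has energy at most $1+\Omega<E_c-\gamma$, so it is counted by $\nu$.

Since $\sum_b|v_{ab}|^2\le4\lambda^4$, it follows that

$$
D\le8\lambda^4\beta\,(n_e+n_h+\nu). \tag{17}
$$

*Chemical potential.* The filling is continuous and strictly increasing in $\mu$, because its derivative is $\beta/N$ times the variance of the electron number. At the lower end of $I$, (15) and $\gamma<E_g/12$ give $n_e<n_h$.

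At $\mu=\mu_+$, use (3) with $E=\mu_+-1$, together with $P\le1$ and $\epsilon_k\le\lambda^2k^2$. At least $[E-u(E)]^{3/2}xN$ states with $a>N$ lie below $E$, and each has $f_a\ge1/2$. Thus $n_e>(\kappa+1)x$, while $n_h\le e^{-\beta}\le x$.

The chemical potential for filling $1+y$ therefore lies in $I$, and all the preceding estimates apply to it.

*Conclusion.* At this chemical potential $n_e=n_h+y\ge n_h$. Since $\alpha_e+\alpha_h\ge E_g$, (15) gives

$$
n_h^2\le n_en_h\le e^{-\beta(E_g-6\gamma)}.
$$

Since $\min(\alpha_e,\alpha_h)\le E_g/2$, it also gives $n_e\ge e^{-\beta(E_g/2+3\gamma)}$. Together with $n_e\ge y$, these inequalities yield

$$
\tfrac12e^{-3\gamma\beta}\,Y\le n_e\le e^{3\gamma\beta}\,Y .
$$

By (15) and (16), $D\ge e^{-6\gamma\beta}n_e$. By (17), $D\le8\lambda^4\beta(2n_e+Y)$. Hence $|\ln(D/Y)|\le10\gamma\beta$.

Next, $D\tau/(1+\Omega^2\tau^2)\le\sigma/e^2\le D\tau$, which gives the bound on $\sigma$. Finally, the bound on $\langle s_j^z\rangle$ follows from translation invariance and Lemma 2 with $\eta=\min(\varepsilon,1)/2$. ∎

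We now turn to the magnetoresistance, with $\rho=1/\sigma$. Take $y=0$ and a temperature above $T_c$, so that $m=0$ at $B=0$. Choose $\Omega$ below the gap in the applied field.

The relaxation time may depend on field and temperature in any way such that $|\ln\tau\delta|=O(\ln(1/x))$. This includes every power law in $x$ and $T/\delta$, such as the Born estimate $1/\tau\sim x\sqrt{\delta T}$ for scattering by spin disorder. For $x\ll T/\delta\ll1/\ln(1/x)$, the theorem gives

$$
\boxed{\ \ln\frac{\rho(0)}{\rho(B)}=\frac{\sqrt{\delta^2+2V^2}-\sqrt{\delta^2+2V^2(1-m)}}{4T}+o\Big(\frac\delta T\Big).\ } \tag{18}
$$

The right side also gives $\ln[n_e(B)/n_e(0)]$ and $\ln[D(B)/D(0)]$, and these two statements do not involve $\tau$. A Zeeman energy of order $T$ thus changes the activation energy by an amount of order $\delta\gg T$.

The theorem is uniform over the window (6), so it applies at the lower edge. Fix $K$ in the paramagnetic range and any $b$ for which $m>0$. Put $\Gamma=[E_g(0)-E_g(m)]/\delta$, choose $\varepsilon=\Gamma/16$, and take an $A$ that serves for both fields. At $T=Ax\delta$, with $J=KT$ and $\mu_0B=bT$, (14) gives for all sufficiently small $x$

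$$
\frac{\rho(0)}{\rho(B)}\ \ge\ \exp\Big(\frac{\Gamma}{4Ax}\Big). \tag{19}
$$

The attainable magnetoresistance therefore grows exponentially with the inverse carrier density.

For comparison, the Born theory of Ref. [8], which concerns a degenerate gas, gives a power of the density. The polaron theory of Ref. [8] gives activated transport, but from a variational estimate and an assumed hopping or ionization process. For an exchange coupling of order $\delta$, the electronic contribution to its polaron formation temperature is of order $t(\delta/t)^{5/2}\sim x\delta$. Our window extends down to a constant multiple of that scale. Within the window, (14) shows that neither polarons nor band tails alter the exponent.

The theorem also addresses the questions left open in Ref. [6]. The magnetization now follows from the full free energy, and it agrees asymptotically with that of the superexchange model. The law (18) is the same function of $m$ in the anisotropic and isotropic cases. Spin-flip scattering from classical moments thus affects the exponent only through the equation of state.

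The form of $Y$ identifies the role of doping. The exponential magnetoresistance survives for $y\lesssim e^{-E_g(0)/2T}$. It disappears once $y$ exceeds $e^{-E_g(m)/2T}$, because the field then no longer changes the number of carriers appreciably. The filling favored in Ref. [6] has $y=0.085$, while its parameters correspond to $x\simeq0.02$ on the cubic lattice. It belongs to the second regime. This is consistent with the moderate effect found there, and with the increase seen on moving the Fermi level into the gap.

To indicate the scales, the low-temperature Hall density of 0.005 per formula unit [3] corresponds to $x=0.0025$ per Mn ion. With $t=1$ eV this gives $\delta\simeq0.28$ eV. At 140 K the three numbers $x$, $T/\delta$ and $1/\ln(1/x)$ are then 0.0025, 0.043 and 0.17, in the order required by (6). We have not estimated $A$, so this does not establish that the material lies in the asymptotic regime.

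Pure Tl₂Mn₂O₇ retains carriers well above $T_c$ [3], which suggests $y>0$. Samples with activated resistivity [5] are the more natural place to test (18). It predicts that $T\ln[\rho(0)/\rho(B)]$ depends, to leading order, on the magnetization alone, and that the Hall density and the optical weight share its exponent.

## IV. SUMMARY

We have determined the leading exponential behavior of the carrier density, the low-frequency optical weight and the sub-gap conductivity of the IV model at low carrier density. The result holds in three dimensions and in thermal equilibrium, without a coherent potential or molecular field approximation. It covers the anisotropic model of Ventura and Alascio and its rotationally invariant classical-spin extension. At stoichiometric filling the activation energy is $E_g(m)/2$, and the magnetoresistance ratio reaches $\exp(c/x)$.

Several points remain open. The static conductivity is defined with a relaxation time and a sub-gap frequency cutoff, so we have not proved diffusive transport from spin disorder alone. Prefactors are not determined. Consequently, neither is the quadratic magnetoresistance at $m\lesssim T/\delta$, nor the non-exponential effect at $y\sim x$. The proof relies on static spin directions and does not cover the full quantum multiplets $S=1$ and $S=3/2$. Long-range Coulomb forces, chemical disorder and the pyrochlore geometry are not included.
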